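\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}

\def\R{{\mathbb R}}
\def\Exp{{\mathbb E}}
\def\Prob{{\mathbb P}}
\def\Proj{{\rm Proj}}
\def\Id{{\rm Id}}
\def\spn{{\rm span}}
\DeclareMathOperator{\tr}{tr}

\title{Invertibility via regularized distances for non-centered random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that the rows of an $n\times n$ random matrix $A$, $n\geq 4$, are independent, and that
all their three-dimensional orthogonal projections have densities bounded by $K(1+\|y\|_2)^{-6}$.
We give a short elementary proof that, for every deterministic matrix $M$,
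$$\Prob\big\{\|(A+M)^{-1}\|_{HS}\geq t\sqrt n\big\}\leq 700\,K^{3/2}/t,\quad\quad t>0.$$
This contains a theorem of Tikhomirov, in which the decay exponent is $2000$.
The proof compares the Sherman--Morrison identity at two values of a regularization parameter,
and comes down to one integral over $\R^3$.
We also observe that the bound can fail if the densities are only assumed to be bounded.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $B$ be an invertible real $n\times n$ matrix with singular values
$s_1(B)\geq\dots\geq s_n(B)=s_{\min}(B)$. The sensitivity of a linear system with matrix $B$
is measured by the condition number $s_1(B)/s_{\min}(B)$. When $B$ is random,
the hard part of estimating this ratio is usually the denominator, which can be controlled through
the Hilbert--Schmidt norm of the inverse:
$$s_{\min}(B)^{-2}\leq\sum_{k=1}^n s_k(B)^{-2}=\|B^{-1}\|_{HS}^2.$$

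For a matrix $G$ with independent standard Gaussian entries, $s_{\min}(G)$ is of order $n^{-1/2}$
(Edelman \cite{Edelman}). Rudelson and Vershynin \cite{RV08} proved a lower bound of this order for
i.i.d.\ subgaussian entries. In smoothed analysis the random matrix is added to an arbitrary
deterministic matrix $M$, and here Sankar, Spielman and Teng \cite{SST} obtained
\begin{equation}\label{eq: SST}
\Prob\big\{s_{\min}(G+M)\leq t\,n^{-1/2}\big\}\leq Ct,\quad t>0,
\end{equation}
with $C$ independent of $n$ and $M$. Recently Hu, Song and Wu \cite{HSW} found the order of
$\Exp\, s_{\min}(G+M)$ for each $M$. Both works use the rotation invariance of $G$.
For discrete noise no bound uniform in $M$ can hold in general; see Tao and Vu \cite{TV} and Jain, Sah and Sawhney \cite{JSS}.
The survey \cite{T-survey} has further references.

Tikhomirov \cite{T} extended \eqref{eq: SST} to a large class of continuous distributions
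with no rotation invariance.

\begin{theor}[{\cite[Theorem~1.3]{T}}]\label{t: T}
Let $K_1>0$, and suppose that an $n\times n$ matrix $A$ has independent rows, whose orthogonal projections
onto all three-dimensional subspaces have densities at most $K_1/\max(1,\|y\|_2^{2000})$.
If $n\geq n_0(K_1)$, then every deterministic $M$ satisfies
$$\Prob\big\{\|(A+M)^{-1}\|_{HS}\geq t\sqrt n\big\}\leq v(K_1)/t,\quad t>0,$$
where $n_0(K_1)$ and $v(K_1)$ depend on $K_1$ only.
\end{theor}

The argument of \cite{T}, which is the only proof we know of, attaches two random graphs to every row.
It uses their vertex covers to build families of partitions of the probability space,
and ends with a case analysis over dyadic scales.

\bigskip

The purpose of this note is to give a direct proof. We say that a random vector $Y$ in $\R^n$ satisfies
condition \eqref{D} with parameter $K\geq 1$ if
\begin{equation}\tag{\bf D}\label{D}
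\begin{split}
&\mbox{on each $3$-dimensional subspace $F\subset\R^n$, the orthogonal projection}\\
&\mbox{of $Y$ has a density $\rho_F$ with}\;\;\rho_F(y)\leq K(1+\|y\|_2)^{-6},\quad y\in F.
\end{split}
\end{equation}

\begin{theor}\label{t: main}
Let $n\geq 4$ and $K\geq1$. Suppose that the rows of an $n\times n$ random matrix $A$ are independent
and satisfy \eqref{D} with parameter $K$. Then for every deterministic $n\times n$ matrix $M$,
$$\Prob\big\{\|(A+M)^{-1}\|_{HS}\geq t\sqrt n\big\}\leq \frac{700\,K^{3/2}}{t},\quad t>0.$$
\end{theor}

Since $(1+\|y\|_2)^6\leq 64\max(1,\|y\|_2^{2000})$, Theorem~\ref{t: T} follows with $n_0=4$
on taking $K=\max(1,64K_1)$.
Three-dimensional projections of an isotropic log-concave vector are isotropic and log-concave, so
their densities are at most $Ce^{-c\|y\|_2}$ for universal $C,c>0$ (see \cite{BGVV}).
Thus we also recover the main application in \cite{T}.

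\begin{cor}
If $n\geq 4$ and the rows of $A$ are independent, isotropic and log-concave, then
\eqref{eq: SST} holds with $A$ in place of $G$, with a universal constant $C$.
\end{cor}

The closing remark of \cite{T} asks whether bounded densities, with no decay, are enough for
Theorem~\ref{t: T}. Observation~\ref{o: decay} below shows that they are not.

\bigskip

Let us describe the proof. The number of singular values of $A+M$ below $\lambda$ has a smooth version
which is a sum $\sum_i w_i(\lambda)$ over the rows; the weight $w_i(\lambda)$ is determined by
a regularized distance from the $i$-th row to the span of the others.
Let $\lambda_i$ be the scale at which the smooth count equals $3$ once the $i$-th row has been replaced by zero.
Monotonicity gives $\sum_i w_i(\lambda_i)\leq 3$. Integration over the $i$-th row alone gives
$$\Exp\, w_i(\varepsilon)\leq C(K)\,\varepsilon\,\big(\varepsilon+\sqrt{\Exp\, w_i(\lambda_i)}\,\big).$$
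We sum over $i$, and the factor $\sqrt n$ comes from the Cauchy--Schwarz inequality.

Several of the ideas are borrowed. From \cite{T} we take the use of three-dimensional projections, and the principle that
the rows should be given unequal weights subject to a deterministic constraint.
The identity in Lemma~\ref{l: weights}(a) is standard in the Stieltjes transform method \cite{Silverstein}.
Bounding a smooth eigenvalue count by integrating out one row, written in the eigenbasis of a minor, is how
Erd\H os, Schlein and Yau \cite{ESY} and Maltsev and Schlein \cite{MS} prove Wegner estimates for Wigner matrices.
The numbers $1-w_i(\lambda)$ are known as ridge leverage scores \cite{AM}, and in \cite{CMM} the parameter
is tuned to the spectrum so as to bound their sum.
Defining a scale by a level set of the trace of a resolvent is familiar from the barrier method \cite{BSS,SV}.
Lemma~\ref{l: planes} is an instance of the extreme point argument of Barvinok \cite{Barvinok} and Pataki \cite{Pataki}.
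The proof of Theorem~\ref{t: main} does not quote any result of these papers.

\section{Notation}\label{s: notation}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the Euclidean inner product and norm,
and $\Proj_F$ for the orthogonal projection onto a subspace $F$.
For symmetric matrices, $S\preceq S'$ means that $S'-S$ is positive semidefinite.
Inversion reverses this order on positive definite matrices.

Let $B$ be an $n\times n$ matrix with rows $X_1,\dots,X_n$, regarded as column vectors. Put
$$S:=B^TB=\sum_{j=1}^n X_jX_j^T,\quad\quad S_i:=\sum_{j\neq i}X_jX_j^T.$$
For $\lambda>0$, define the smooth counts
$$N(\lambda):=\lambda^2\tr(S+\lambda^2\Id)^{-1}=\sum_{k=1}^n\frac{\lambda^2}{s_k(B)^2+\lambda^2},
\quad\quad N_i(\lambda):=\lambda^2\tr(S_i+\lambda^2\Id)^{-1},$$
and the weights
$$w_i(\lambda):=\frac{1}{1+\langle (S_i+\lambda^2\Id)^{-1}X_i,X_i\rangle}.$$

Suppose that $n\geq 4$ and that the vectors $X_j$, $j\neq i$, are linearly independent.
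Then $\ker S_i$ is a line, so $N_i(\lambda)$ increases continuously and strictly from $1$ to $n$
as $\lambda$ runs over $(0,\infty)$. We let $\lambda_i>0$ be the unique solution of
$$N_i(\lambda_i)=3.$$
It is a continuous function of the rows $X_j$, $j\neq i$, and does not involve $X_i$.

Finally, we call $(\nu,Q)$ an {\it admissible pair} if $\nu\in\R^n$ is a unit vector
and $Q$ is a symmetric $n\times n$ matrix with
$$0\preceq Q\preceq\Id,\quad\quad Q\nu=0,\quad\quad \tr Q=2.$$

\section{Invertibility of non-centered matrices}

If $d_i$ is the distance from $X_i$ to the span of the other rows, then
$w_i(\varepsilon)\leq (1+d_i^2/\varepsilon^2)^{-1}$. For independent rows, a bound on the densities of one-dimensional projections
therefore gives $\Exp\, N(\varepsilon)=O(\varepsilon n)$, whereas we need $O(\varepsilon\sqrt n)$.
The next example, which is not used later, shows that the gain cannot come from bounded densities alone.

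\begin{observation}\label{o: decay}
For each $n\geq 2$ there is an $n\times n$ matrix $A$ with independent entries, all with densities at most $1$, such that
$\Prob\{s_{\min}(A)\leq 2/n\}\geq 1/e$.
\end{observation}
\begin{proof}
Put $L:=n^2+n$. Take the off-diagonal entries uniform on $[0,1]$, and the diagonal ones uniform on
$[0,1/n]\cup[L,L+1-1/n]$. With probability $(1-1/n)^{n-1}\geq 1/e$, exactly one diagonal entry
lies in $[0,1/n]$. Suppose it is $a_{11}$, the other cases being the same, and write
$A=\left(\begin{smallmatrix}a_{11}&u^T\\ v&A'\end{smallmatrix}\right)$.
Then $\|u\|_2,\|v\|_2\leq\sqrt n$ and $s_{\min}(A')\geq L-n=n^2$. The vector $x:=(1,-(A')^{-1}v)$
has norm at least $1$, and $\|Ax\|_2=|a_{11}-u^T(A')^{-1}v|\leq 2/n$.
\end{proof}

By \cite[Theorem~1.1]{RV15}, if a vector has independent coordinates with densities at most $1$,
then its $d$-dimensional orthogonal projections have densities at most $C^d$, with $C$ universal.
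So for no fixed $d$ can the hypothesis of Theorem~\ref{t: T} be replaced by a uniform bound on these densities:
the conclusion would fail for $M=0$, $t=\sqrt n/2$ and large $n$.

\subsection{Two deterministic lemmas}

\begin{lemma}\label{l: weights}
Let $n\geq 4$ and let $B$ be an invertible $n\times n$ matrix. Then
\begin{itemize}
\item[\rm(a)] $\sum_{i=1}^n w_i(\lambda)=N(\lambda)$ for all $\lambda>0$;
\item[\rm(b)] $\sum_{i=1}^n w_i(\lambda_i)\leq 3$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $T:=(S+\lambda^2\Id)^{-1}$ and $T_i:=(S_i+\lambda^2\Id)^{-1}$, so that $T_i-T=TX_iX_i^TT_i$.
The numbers $p:=\langle T_iX_i,X_i\rangle$ and $q:=\langle TX_i,X_i\rangle$ then satisfy
$p-q=pq$, that is, $w_i(\lambda)=(1+p)^{-1}=1-q$. Summing over $i$, we get
$$\sum_{i=1}^n w_i(\lambda)=n-\tr(TS)=\lambda^2\tr T=N(\lambda).$$

(b) Let $\lambda_j$ be the largest of $\lambda_1,\dots,\lambda_n$.
Each function $w_i$ is non-decreasing, and $S_j\preceq S$. Hence
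\[\sum_{i=1}^n w_i(\lambda_i)\leq\sum_{i=1}^n w_i(\lambda_j)=N(\lambda_j)\leq N_j(\lambda_j)=3.\qedhere\]
\end{proof}

The second lemma will reduce our estimates to three dimensions without changing the size of the shift.

\begin{lemma}\label{l: planes}
Let $(\nu,Q)$ be an admissible pair and let $m\in\R^n$. Then $Q$ is a finite convex combination of projections
$\Proj_E$ onto two-dimensional subspaces $E\subset\nu^\perp$, each of which satisfies
$\|\Proj_E\, m\|_2^2=\langle Qm,m\rangle$.
\end{lemma}
\begin{proof}
Let $\mathcal Q$ be the set of all $Q'$ such that $(\nu,Q')$ is admissible and
$\langle Q'm,m\rangle=\langle Qm,m\rangle$. This set is compact and convex, so it is the convex hull of its extreme points.
It suffices to show that an extreme point has no eigenvalue in $(0,1)$, for then it is a projection of the required kind.

Suppose that $Q'\in\mathcal Q$ has such an eigenvalue. Its trace is an integer, so it has two orthonormal eigenvectors
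$u,v$ with eigenvalues in $(0,1)$; both are orthogonal to $\nu$.
The span of $uu^T$, $vv^T$ and $uv^T+vu^T$ has dimension three, and so contains a matrix $D\neq 0$ with
$\tr D=\langle Dm,m\rangle=0$. Then $Q'\pm\delta D\in\mathcal Q$ for small $\delta>0$, and $Q'$ is not extreme.
\end{proof}

\subsection{A probabilistic lemma}

The only probabilistic estimates we need concern a single row. The shift enters the upper and the lower bound
through the same number $h$, and it will disappear when we compare them.

\begin{lemma}\label{l: row}
Let $X=Y+m$, where $m\in\R^n$ is fixed and $Y$ satisfies \eqref{D} with parameter $K\geq1$.
Let $(\nu,Q)$ be a fixed admissible pair, and set
$$P:=\nu\nu^T+Q,\quad\quad h:=1+\langle Pm,m\rangle^{1/2}.$$
Then for all $\alpha,\beta>0$,
\begin{align}
\Exp\,\frac{1}{1+\alpha^2\langle X,\nu\rangle^2+\beta^2\langle QX,X\rangle}
&\leq\frac{66K}{\alpha\,(1+\beta h)},\label{eq: upper}\\
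\Exp\,\frac{1}{1+\beta^2\langle PX,X\rangle}&\geq\frac{1}{6K\,(1+\beta h)^2}.\label{eq: lower}
\end{align}
\end{lemma}
\begin{proof}
The left hand side of \eqref{eq: upper} is a convex function of $Q$, and replacing $Q$ by any of the projections
from Lemma~\ref{l: planes} leaves $h$ unchanged. So in proving \eqref{eq: upper} we may assume that
$Q=\Proj_E$ for a plane $E\subset\nu^\perp$.

Identify $F:=\spn\{\nu\}\oplus E$ with $\R\times\R^2$, and let $\mu:=\Proj_F\,m$, so that $h=1+\|\mu\|_2$.
For $x=(x_1,x')\in F$, write
$$y=(y_1,y'):=x-\mu,\quad\quad a:=\big(1+\beta^2\|x'\|_2^2\big)^{1/2}.$$
By \eqref{D}, the expectation in \eqref{eq: upper} is at most $KJ$, where
$$J:=\int_{\R^3}\frac{dx}{(a^2+\alpha^2x_1^2)\,(1+\|y\|_2)^6}.$$
The triangle inequality gives $h\leq(1+\|y\|_2)(1+|x_1|)(1+\|x'\|_2)$. Since $a\geq1$ and $a\geq\beta\|x'\|_2$,
for $x'\neq 0$ we obtain
\begin{align*}
1+\beta h&\leq(1+\|y\|_2)(1+|x_1|)\big(1+\beta\|x'\|_2+\beta\big)\\
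&\leq(1+\|y\|_2)(1+|x_1|)\,a\,\big(2+\|x'\|_2^{-1}\big).
\end{align*}
Also $(1+\|y\|_2)^5\geq(1+|y_1|)^2(1+\|y'\|_2)^3$. Therefore
$$(1+\beta h)\,J\leq\int_{\R^2}\frac{2+\|x'\|_2^{-1}}{(1+\|y'\|_2)^3}
\bigg(\int_\R\frac{a+a|x_1|}{a^2+\alpha^2x_1^2}\cdot\frac{dx_1}{(1+|y_1|)^2}\bigg)dx'.$$
The number $a$ does not depend on $x_1$, and $a^2+\alpha^2x_1^2\geq 2\alpha a|x_1|$. So the inner integral is at most
$$\int_\R\frac{a\,dx_1}{a^2+\alpha^2x_1^2}+\frac1{2\alpha}\int_\R\frac{dy_1}{(1+|y_1|)^2}=\frac{\pi+1}{\alpha}.$$
The remaining integral over $\R^2$ is at most
$$\int_{\R^2}\frac{3\,dy'}{(1+\|y'\|_2)^3}+\int_{\|x'\|_2\leq1}\frac{dx'}{\|x'\|_2}=3\pi+2\pi.$$
As $5\pi(\pi+1)<66$, this proves \eqref{eq: upper}.

We turn to \eqref{eq: lower}, for a general admissible pair. For every three-dimensional subspace $F$, condition \eqref{D} gives
$$\Exp\|\Proj_FY\|_2^2\leq 4\pi K\int_0^\infty\frac{r^4\,dr}{(1+r)^6}=\frac{4\pi K}{5}\leq 3K.$$
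By Lemma~\ref{l: planes}, $P$ is a convex combination of such projections. Hence
$$\Exp\langle PX,X\rangle\leq 2\,\Exp\langle PY,Y\rangle+2\langle Pm,m\rangle\leq 6K+2(h-1)^2\leq 6Kh^2.$$
By Jensen's inequality, the left hand side of \eqref{eq: lower} is at least $(1+6K\beta^2h^2)^{-1}$,
and $1+6K\beta^2h^2\leq 6K(1+\beta h)^2$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{t: main}]
The claim is trivial for $t<1$. Let $t\geq1$ and $\varepsilon:=1/(t\sqrt n)$,
and use the notation of Section~\ref{s: notation} for $B:=A+M$.
By \eqref{D}, each row of $B$ falls in any fixed hyperplane with probability zero. The rows are independent, so
$B$ is almost surely invertible.

Put $z_k:=\varepsilon^2/s_k(B)^2$. If $\|B^{-1}\|_{HS}\geq t\sqrt n$, then $\sum_kz_k\geq1$, and
$$N(\varepsilon)=\sum_{k=1}^n\frac{z_k}{1+z_k}\geq\frac{\sum_kz_k}{1+\sum_kz_k}\geq\frac12.$$
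Markov's inequality and Lemma~\ref{l: weights}(a) now give
\begin{equation}\label{eq: Markov}
\Prob\big\{\|B^{-1}\|_{HS}\geq t\sqrt n\big\}\leq 2\,\Exp\,N(\varepsilon)=2\sum_{i=1}^n\Exp\,w_i(\varepsilon).
\end{equation}

Fix $i\leq n$, condition on the rows $X_j$, $j\neq i$, and write $\Exp_i$ for the conditional expectation.
This fixes $S_i$ and $\lambda_i$. Let $\nu$ be a unit vector spanning $\ker S_i$, and put
$$P:=\lambda_i^2(S_i+\lambda_i^2\Id)^{-1},\quad\quad Q:=P-\nu\nu^T.$$
We have $0\preceq P\preceq\Id$, $P\nu=\nu$ and $\tr P=N_i(\lambda_i)=3$, so the pair $(\nu,Q)$ is admissible.
We apply Lemma~\ref{l: row} to $X=X_i$, with $m$ the $i$-th row of $M$ and with the corresponding number $h\geq1$.

First, $w_i(\lambda_i)=(1+\lambda_i^{-2}\langle PX_i,X_i\rangle)^{-1}$. So \eqref{eq: lower} with $\beta=1/\lambda_i$ reads
\begin{equation}\label{eq: scale lambda}
\frac1{1+h/\lambda_i}\leq\sqrt{6K\,\Exp_i\,w_i(\lambda_i)}.
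\end{equation}

Second, set $\beta:=1/\max(\varepsilon,\lambda_i)$. Then
$$(S_i+\varepsilon^2\Id)^{-1}\succeq\varepsilon^{-2}\nu\nu^T+\beta^2Q.$$
Indeed, both sides are diagonal in an eigenbasis of $S_i$, and they agree on $\nu$. For an eigenvalue $\sigma>0$ of $S_i$,
the required inequality is $\beta^2\lambda_i^2(\sigma+\varepsilon^2)\leq\sigma+\lambda_i^2$, which holds because
$\beta\lambda_i\leq1$ and $\beta\varepsilon\leq1$. Thus \eqref{eq: upper} with $\alpha=1/\varepsilon$ yields
\begin{equation}\label{eq: scale eps}
\Exp_i\,w_i(\varepsilon)\leq\frac{66K\varepsilon}{1+h/\max(\varepsilon,\lambda_i)}
\leq 66K\varepsilon\Big(\varepsilon+\frac1{1+h/\lambda_i}\Big).
\end{equation}

Insert \eqref{eq: scale lambda} into \eqref{eq: scale eps} and average over the other rows. By concavity of the square root,
$$\Exp\,w_i(\varepsilon)\leq 66K\varepsilon\Big(\varepsilon+\sqrt{6K\,\Exp\,w_i(\lambda_i)}\Big).$$
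By the Cauchy--Schwarz inequality and Lemma~\ref{l: weights}(b), $\sum_i\sqrt{\Exp\,w_i(\lambda_i)}\leq\sqrt{3n}$. Hence
$$\sum_{i=1}^n\Exp\,w_i(\varepsilon)\leq 66K\big(\varepsilon^2n+\varepsilon\sqrt{18Kn}\big)
=66K\Big(\frac1{t^2}+\frac{\sqrt{18K}}{t}\Big)\leq\frac{350\,K^{3/2}}{t}.$$
Together with \eqref{eq: Markov}, this proves the theorem.
\end{proof}

\begin{rem}
Every singular value not exceeding $\varepsilon$ contributes at least $1/2$ to $N(\varepsilon)$. So the proof also gives
the Wegner-type estimate
$$\Exp\,\big|\{k\leq n:\,s_k(A+M)\leq\varepsilon\}\big|\leq 700\,K^{3/2}\,\varepsilon\sqrt n,\quad\quad 0<\varepsilon\leq n^{-1/2}.$$
\end{rem}

\begin{rem}
The diagonal entries in Observation~\ref{o: decay} have variances that grow with $n$.
Neither that example nor our proof decides whether Theorem~\ref{t: main} remains true for isotropic rows whose
projections of small dimension have bounded densities.
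\end{rem}

\end{document}
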